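\documentclass[10pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp Lower Bounds for Products of Moduli, and the Case of Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Poggi-Corradini proved a sharp duality inequality between curves and separating hypersurfaces in compact metric spaces of finite Hausdorff measure. We extend it, with the best constant, to intersections of separating hypersurfaces of every codimension, to the endpoint exponents, and to complete spaces. For spaces homeomorphic to an $n$-cube we improve the constant in terms of the tangent norms, and we treat the case of equality for the conformal modulus. In particular, such a cube attains the universal lower bound if and only if it is conformally equivalent to a box with the $\ell^\infty$-norm. No regularity is assumed beyond finite volume.
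\end{abstract}

\maketitle

\section{Introduction}

Duality of modulus says that two families of curves or surfaces which must cross each other cannot both be small. The model case goes back to Ahlfors and Beurling \cite{AB}: the two families of curves that join opposite sides of a planar quadrilateral satisfy
\[
\Mod_2\Gamma_1\cdot\Mod_2\Gamma_2=1 .
\]
There are versions for curves and separating hypersurfaces in $\R^n$ \cite{Z} and, up to constants, in doubling spaces with a Poincar\'e inequality \cite{JL,LR}. For surfaces of two arbitrary complementary dimensions, the upper bound was proved in \cite{L,KP}; see also the survey \cite{Rsurvey}.

On metric surfaces, bounds for this product are the basis of Rajala's uniformization theorem \cite{R}. Rajala and Romney \cite{RR} showed that a lower bound always holds. Eriksson-Bique and Poggi-Corradini \cite{EP} then found the optimal one, $(\pi/4)^2$, as a consequence of a sharp inequality between curves and hypersurfaces in any compact space of finite Hausdorff measure. Later work on surfaces has produced coarea inequalities for Sobolev functions \cite{EIR,MN} and a general uniformization theory, surveyed in \cite{Nt}. Here we strengthen the theorem of \cite{EP} in all dimensions, and we determine the extremal cubes.

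Let $X$ be a complete metric space with $\cH^N(X)<\infty$, where $N\ge1$ is real. A \emph{condenser} is a pair $(E,F)$ of non-empty closed sets with $d(E,F)>0$. We write $\Gamma(E,F)$ for the family of curves from $E$ to $F$. A \emph{separator} is the boundary of an open set $U$ with $E\subset U$ and $\overline U\cap F=\emptyset$. Given condensers $(E_i,F_i)$, $i=1,\dots,k$, with $1\le k\le N$, put $\Gamma_i:=\Gamma(E_i,F_i)$. Let $\Sigma$ consist of all finite measures of the form
\[
\cH^{N-k}|_{S_1\cap\dots\cap S_k},\qquad S_i\text{ a separator of }(E_i,F_i).
\]
To treat all $p\in[1,\infty]$ at once, let $M_p$ be the infimum of the $L^p(\cH^N)$-norms of the admissible functions. Thus $M_p=\Mod_p^{1/p}$ for finite $p$. Finally, $v_s:=\pi^{s/2}/\Gamma(1+s/2)$ for $s\ge0$.

\begin{theorem}\label{thm:main}
With this notation, let $p_1,\dots,p_k,q\in[1,\infty]$ satisfy $\sum_i p_i^{-1}+q^{-1}=1$. Then either $M_q(\Sigma)=\infty$, or
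\begin{equation}\label{eq:main}
M_q(\Sigma)\prod_{i=1}^kM_{p_i}(\Gamma_i)\ \ge\ c_{N,k}:=\frac{v_N}{2^k\,v_{N-k}} .
\end{equation}
The constant is attained for every choice of $N$, $k$ and the exponents.
\end{theorem}

The main theorem of \cite{EP} is the case where $k=1$, $1<p_1<\infty$, $X$ is compact, and $E_1,F_1$ are continua. The case $k=p_1=1$ answers the first question at the end of that paper.

By a \emph{metric $n$-cube}, $n\ge2$, we mean $Q=[0,1]^n$ with any metric that induces the usual topology and has $\cH^n(Q)<\infty$. Its condensers are the pairs of opposite faces $E_i=\{x_i=0\}$, $F_i=\{x_i=1\}$. Their separators always have a common point, so \eqref{eq:main} with $k=N=n$ and $q=\infty$ gives $\prod_iM_{p_i}(\Gamma_i)\ge v_n/2^n$. This constant can be improved. For a norm $\sigma$ on $\R^n$, let $\cH^n_\sigma$ be its Hausdorff measure and set
\[
\kappa(\sigma):=2^{-n}\min\big\{\cH^n_\sigma(P): P\supset\{\sigma\le1\}\text{ is a parallelepiped centered at }0\big\}.
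\]
This is the ratio of Hausdorff measure to Gromov's mass$^*$ \cite{Gr}. We have $\kappa(\sigma)\ge v_n/2^n$, with equality only if the unit ball is a parallelepiped, and $\kappa(\sigma)=1$ if $\sigma$ comes from an inner product. Let $\kappa(Q)$ be the essential infimum of $\kappa$ over the tangent norms of the rectifiable part of $Q$; see Section \ref{sec:prelim}. The cube itself need not be rectifiable.

\begin{theorem}\label{thm:cube}
If $Q$ is a metric $n$-cube and $p_1,\dots,p_n\in[1,\infty]$ satisfy $\sum_ip_i^{-1}=1$, then
\[
\prod_{i=1}^nM_{p_i}(\Gamma_i)\ \ge\ \kappa(Q)\ \ge\ \frac{v_n}{2^n}.
\]
In particular, the product is at least $1$ if $Q$ has Euclidean tangent norms, for instance if $Q$ is isometric to a subset of a Hilbert space.
\end{theorem}

With constant admissible functions this becomes a length--volume inequality of the type of Besicovitch and Derrick \cite{Be,De}; see \cite{Gr,Kin} for non-Riemannian versions. For Riemannian cubes, Theorem \ref{thm:cube} follows from the classical proof of that inequality.

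Most of our work concerns equality. A \emph{box} is a set $R=\prod_i[0,a_i]$ with all $a_i>0$. A map between cubes or boxes, or defined on a subset of one, is \emph{face-preserving} if it sends the points of each face into the corresponding face. A homeomorphism is \emph{quasiconformal} if it changes $\Mod_n$ of every curve family by a factor bounded above and below, and \emph{conformal} if it preserves $\Mod_n$.

\begin{theorem}\label{thm:rigid}
Let $Q$ be a metric $n$-cube and put $\Pi:=\prod_{i=1}^n(\Mod_n\Gamma_i)^{1/n}$. If $\Pi=\kappa(Q)$, then there is a face-preserving quasiconformal homeomorphism from a box onto $Q$. Moreover:
\begin{enumerate}
\item[(a)] $\Pi=v_n/2^n$ if and only if there is a face-preserving conformal homeomorphism from a box in $(\R^n,\|\cdot\|_\infty)$ onto $Q$.
\item[(b)] If $Q$ has Euclidean tangent norms, then $\Pi=1$ if and only if there is a face-preserving conformal homeomorphism from a Euclidean box onto $Q$.
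\end{enumerate}
\end{theorem}

For $n=2$, part (a) shows that $\ell^\infty$-rectangles are, up to conformal equivalence, the only quadrilaterals with equality in \cite[Corollary 1.2]{EP} for $p=2$. We have not found this in the literature even in that case. For $n\ge3$ there is no uniformization theorem to start from, and we build the parametrization from the single identity $\Pi=\kappa(Q)$.

\medskip
\noindent\textbf{Sharpness:} Put $s=N-k$. If $s=0$, let $Z$ be a point. Otherwise let $Z=\{0,1\}^\N$, where two sequences whose longest common initial word has length $m$ are at distance $2^{-m/s}$. The uniform product measure of a closed set $A\subset Z$ is at most $(\diam A)^s$, so $\cH^s(Z)\ge v_s/2^s$.

Give $X=[0,1]^k\times Z$ the maximum of the $k+1$ coordinate distances, and let $E_i=\{x_i=0\}$, $F_i=\{x_i=1\}$. For $s>0$, the space is covered by $2^m\lceil2^{m/s}\rceil^k$ sets of diameter $2^{-m/s}$. Hence $\cH^N(X)\le v_N/2^N$, and a grid gives the same bound for $s=0$. The constant $1$ is admissible for each $\Gamma_i$. Given separators $\partial U_i$, apply the Poincar\'e--Miranda theorem to the functions $d(\cdot,U_i)-d(\cdot,X\setminus U_i)$ on each $[0,1]^k\times\{z\}$. It shows that $\bigcap_i\partial U_i$ projects onto $Z$, so the constant $2^s/v_s$ is admissible for $\Sigma$. The left side of \eqref{eq:main} is therefore at most $(2^s/v_s)\cH^N(X)\le c_{N,k}$.

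Approximate equality does not suffice in Theorem \ref{thm:rigid}. In the $\ell^\infty$ unit cube, collapse a concentric cube of side $\epsilon$ to a point. The quotient is a metric cube with $\Pi\le(1-\epsilon)^{-n}v_n/2^n$. The non-constant curves through the new point have positive $n$-modulus, so the quotient is not quasiconformally equivalent to a box.

\medskip
As in \cite{EP}, the lower bounds combine Eilenberg's inequality with a Lipschitz approximation. The approximation scheme is that of \cite{E,EP,EP2}. We run it once for each condenser, each time against a measure that contains the other densities as weights. This gives a statement free of exponents, in which $\lip$ is the asymptotic Lipschitz constant.

\begin{theorem}\label{thm:approx}
Let $X$ and $(E_i,F_i)$ be as in Theorem \ref{thm:main}, and let $g_i$ be admissible for $\Gamma_i$. Let $\rho\ge0$ be Borel with $\rho\prod_i(1+g_i)\in L^1(\cH^N)$. For every $\epsilon>0$ there is a Lipschitz map $u:X\to[0,1]^k$ with $u_i|_{E_i}=0$, $u_i|_{F_i}=1$ and
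\[
\int\rho\prod_{i=1}^k\lip u_i\,d\cH^N\le\int\rho\prod_{i=1}^kg_i\,d\cH^N+\epsilon .
\]
\end{theorem}

In the case of equality these maps are almost injective in measure, but we have no a priori equicontinuity for them. We therefore pass to the limit in their partial \emph{inverses}, and use degree theory to show that the limit is a Sobolev homeomorphism.

\section{Preliminaries}\label{sec:prelim}

Hausdorff measure $\cH^s$ is built from the gauge $v_s2^{-s}(\diam A)^s$, and $\cH^0$ is counting measure. A space of finite Hausdorff measure is separable. We write $|A|$ for Lebesgue measure, $\int^*$ for the upper integral and $f_\#\mu$ for a push-forward, and we set $0\cdot\infty=0$.

A Borel function $\rho\ge0$ is admissible for a curve family if $\int_\gamma\rho\,ds\ge1$ for its rectifiable members. It is admissible for a family of measures if its integral against each of them is at least $1$. The infimum of $\int\rho^p\,d\cH^N$ over admissible $\rho$ is $\Mod_p$, with $\inf\emptyset=\infty$. The constant $1/d(E,F)$ shows that $M_p(\Gamma(E,F))<\infty$ for every condenser. For a Lipschitz function $u$, let $\lip u(x)$ be the infimum of the Lipschitz constants of $u$ on neighborhoods of $x$. This function is bounded and upper semicontinuous. It is an upper gradient, that is, the oscillation of $u$ along a rectifiable curve $\gamma$ is at most $\int_\gamma\lip u\,ds$. For weak upper gradients and Fuglede's lemma, see \cite{HKST}.

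In a metric cube $Q$ we write $Q^\circ=(0,1)^n$ and $\partial Q=Q\setminus Q^\circ$. We use the standard properties of the Brouwer degree \cite[Chapter 1]{Dei}. A continuous face-preserving map between cubes or boxes has degree $1$ at every interior point of the target, by a linear homotopy.

A \emph{chart} is a bi-Lipschitz embedding $f:K\to Q$ of a compact set $K\subset\R^n$. By Kirchheim \cite{Ki}, for a.e.\ $z\in K$ there is a norm $\md f_z$, called a \emph{tangent norm}, with $d(f(z'),f(z))=\md f_z(z'-z)+o(|z'-z|)$. For Borel $A\subset K$,
\begin{equation}\label{eq:area}
\cH^n(f(A))=\int_AJ(\md f_z)\,dz,\qquad J(\sigma):=\frac{v_n}{|\{\sigma\le1\}|}.
\end{equation}
Also, every $n$-rectifiable subset of $Q$ is covered, up to a null set, by countably many images of charts. We define
\[
\kappa(Q):=\inf_f\ \essinf_{z\in K}\ \kappa(\md f_z).
\]
Theorem \ref{thm:cube} shows that this is finite. We say that $Q$ has \emph{Euclidean tangent norms} if, for every chart, $\md f_z$ comes from an inner product a.e. This holds in Hilbert spaces, where Lipschitz maps from $\R^n$ are differentiable a.e. Since $\cH^n_\sigma=J(\sigma)\,dz$, the definition of $\kappa(\sigma)$ gives, for linear $T:\R^n\to\R^n$,
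\begin{equation}\label{eq:hadamard}
|(T\xi)_i|\le L_i\,\sigma(\xi)\ \text{ for all }\xi,i\quad\Longrightarrow\quad\kappa(\sigma)\,|\det T|\le J(\sigma)\prod_iL_i .
\end{equation}

The following facts on Sobolev maps are standard; see \cite[Sections 3 and 4]{LW} and \cite{Ki}. Curves that meet $\partial R$ are handled by reflecting the map in the faces.

\begin{lemma}\label{lem:sobolev}
Let $R$ be a box, $h:R\to Q$ a Borel map and $\omega\in L^n(R)$. Suppose that $\phi\circ h\in W^{1,n}(R^\circ)$ and $|\nabla(\phi\circ h)|\le\omega$ a.e., for every $1$-Lipschitz $\phi:Q\to\R$.
\begin{enumerate}
\item[(i)] At a.e.\ $y$, the map $h$ has an approximate metric differential $\md h_y$, a seminorm with $\md h_y(\xi)\le\omega(y)|\xi|$. For every Lipschitz $\phi$ we have $|D(\phi\circ h)(y)\xi|\le\lip\phi(h(y))\,\md h_y(\xi)$ a.e.
\item[(ii)] The set where $\md h_y$ is a norm is covered, up to a null set, by countably many compact sets on which $h$ is a chart, with tangent norms $\md h_y$ a.e.
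\item[(iii)] If $h$ is continuous, then for $\Mod_n$-a.e.\ unit-speed curve $\gamma$, the curve $h\circ\gamma$ is absolutely continuous with speed $\md h_{\gamma(t)}(\gamma'(t))$ for a.e.\ $t$.
\end{enumerate}
\end{lemma}

The next result was proved by Bate \cite{Ba} under a lower density assumption, which was removed in the preprint of Bate and Weigt \cite[Theorem 1.2]{BW}. We need it only for constants larger than $v_n/2^n$. Theorems \ref{thm:main} and \ref{thm:rigid}(a) do not depend on it.

\begin{theorem}[Bate, Bate--Weigt]\label{thm:bate}
Let $S$ be a purely $n$-unrectifiable Borel subset of a complete metric space $X$, with $\cH^n(S)<\infty$. Among the bounded $1$-Lipschitz maps $f:X\to\R^n$, with the supremum norm, those with $|f(S)|=0$ form a residual, hence dense, set.
\end{theorem}

\section{Lipschitz approximation}

We begin with Eilenberg's inequality \cite[2.10.25]{F}, in a form that keeps track of each coordinate.

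\begin{lemma}\label{lem:eilenberg}
If $\cH^N(X)<\infty$, $1\le k\le N$, $u:X\to\R^k$ is Lipschitz and $\rho\ge0$ is Borel, then
\[
c_{N,k}\int^*_{\R^k}\int_{u^{-1}(y)}\rho\,d\cH^{N-k}\,dy\le\int\rho\prod_{i=1}^k\lip u_i\,d\cH^N .
\]
In particular, almost every fiber has finite $\cH^{N-k}$-measure.
\end{lemma}

\begin{proof}
Suppose first that each $u_i$ is $L_i$-Lipschitz on a set $A$. Cover $A$ by non-empty subsets $A_m$ of diameters $d_m<\delta$. Then $u(A_m)$ lies in a product $R_m$ of intervals of lengths $L_id_m$, and
\[
\cH^{N-k}_\delta(A\cap u^{-1}(y))\le\frac{v_{N-k}}{2^{N-k}}\sum_md_m^{N-k}\,\one_{R_m}(y).
\]
Integrate, choose nearly optimal covers and let $\delta\to0$. Fatou's lemma gives
\begin{equation}\label{eq:eil}
c_{N,k}\int^*\cH^{N-k}(A\cap u^{-1}(y))\,dy\le\cH^N(A)\prod_iL_i .
\end{equation}
Fix $\epsilon>0$. Consider the sets $V$ in a countable base and the rational $L_1,\dots,L_k$ such that each $u_i$ is $L_i$-Lipschitz on $V$. The Borel sets $\{x\in V:L_i<\lip u_i(x)+\epsilon\text{ for all }i\}$ cover $X$. Make them disjoint, apply \eqref{eq:eil} to their intersections with a Borel set $A$, sum, and let $\epsilon\to0$. This proves the lemma for $\rho=\one_A$. A general $\rho$ is a countable positive combination of such functions.
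\end{proof}

In a cube, the purely unrectifiable part can be discarded, because it does not contribute to the degree. Theorem \ref{thm:bate} is used in a similar way in \cite{DL,BMW}.

\begin{lemma}\label{lem:degree}
Let $Q$ be a metric $n$-cube and let $0<\kappa\le\kappa(Q)$ be finite. There is a Borel set $Q_*\subset Q$ such that the following holds for every Lipschitz $u:Q\to\R^n$.
\begin{enumerate}
\item[(i)] Almost every $y$ is \emph{regular}: the fiber $u^{-1}(y)$ is finite, and $u$ has local degree $0$ at its points in $Q^\circ\setminus Q_*$.
\item[(ii)] For Borel $A\subset Q_*$, we have $\kappa\int\#(A\cap u^{-1}(y))\,dy\le\int_A\prod_i\lip u_i\,d\cH^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuous images of Borel sets are Lebesgue measurable, and hence so is the integrand in (ii) \cite[2.10.10]{F}. Almost every fiber is finite by Lemma \ref{lem:eilenberg}. If $\kappa\le v_n/2^n=c_{n,n}$, the same lemma allows us to take $Q_*=Q$.

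Otherwise, let $Q_*$ have maximal measure among countable unions of images of charts. Then $S=Q\setminus Q_*$ is purely $n$-unrectifiable. It suffices to prove (ii) for $A$ in the image of one chart $f$. For a.e.\ $z$, implication \eqref{eq:hadamard} applies with $T=D(u\circ f)(z)$, $\sigma=\md f_z$ and $L_i=\lip u_i(f(z))$. So (ii) follows from \eqref{eq:area} and the Euclidean area formula.

For (i), let $u$ be $L$-Lipschitz. Theorem \ref{thm:bate} gives $L$-Lipschitz maps $f_m\to u$ uniformly, with $|f_m(S)|=0$. Take an open $V\supset S$ with $\cH^n(V\setminus S)<\epsilon$, so that $|f_m(V)|\le L^n\epsilon$. Suppose that $y$ has a finite fiber and is not regular. Since degree is stable under small perturbations, $y\in f_m(V)$ for all large $m$. By Fatou's lemma, these $y$ form a set of outer measure at most $L^n\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

The chains in the next proof come from \cite{E,EP}, and the penalty for leaving compact sets comes from \cite{E,EP2}. We give the details because we need an arbitrary finite measure.

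\begin{lemma}\label{lem:approx}
Let $X$ be complete and separable, $\mu$ a finite Borel measure, $(E,F)$ a condenser and $1\le p<\infty$. Let $g\in L^p(\mu)$ be admissible for $\Gamma(E,F)$, and let $\epsilon>0$. There is a Lipschitz function $u:X\to[0,1]$ with $u|_E=0$, $u|_F=1$ and $\|(\lip u-g)_+\|_{L^p(\mu)}<\epsilon$.
\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem and tightness of $\mu$, there are a lower semicontinuous $\tilde g\ge g$, a number $\eta>0$ and non-empty compact sets $K_1\subset K_2\subset\cdots$ such that
\[
G:=\tilde g+\eta+\sum_m\one_{X\setminus K_m}\quad\text{satisfies}\quad\|G-g\|_{L^p(\mu)}<\epsilon/2 .
\]
Choose bounded continuous functions $0\le\tilde g_j\nearrow\tilde g$. Then the bounded continuous functions
\[
G_j:=\tilde g_j+\eta+\sum_{m\le j}\min\{1,j\,d(\cdot,K_m)\}
\]
increase to $G$. A \emph{$j$-chain} is a sequence $x_0,\dots,x_r$ with $d(x_l,x_{l+1})\le1/j$. Its \emph{cost} is $\sum_lG_j(x_l)d(x_l,x_{l+1})$. Let $\phi_j(x)$ be the smaller of $1$ and the infimal cost of a $j$-chain from $E$ to $x$. Appending a point to a chain shows that
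\[
|\phi_j(x)-\phi_j(x')|\le\max\{G_j(x),G_j(x')\}\,d(x,x')\qquad\text{if }d(x,x')\le1/j .
\]
Thus $\phi_j$ is Lipschitz, vanishes on $E$, and has $\lip\phi_j\le G_j\le G$. The numbers $b_j=\inf_F\phi_j$ are non-decreasing. If they tend to $1$, then $u=\min\{1,\phi_j/b_j\}$ works for large $j$.

Suppose that they do not. Then there is $b<1$ such that, for every $j$, some $j$-chain $P_j$ from $E$ to $F$ has cost at most $b$. Its length $L_j$ lies in $[d(E,F),1/\eta]$. Let $j\ge m>1/d(E,F)$, and call a point \emph{far} if its distance to $K_m$ is at least $1/j$. At far points $G_j\ge m$. So the steps of $P_j$ that begin at far points have total length at most $1/m<L_j$. It follows that every point of $P_j$ is within $1/m+1/j$ of a point that is not far, and hence within $3/m$ of $K_m$. Therefore $\bigcup_jP_j$ is totally bounded, and its closure is compact.

For $P_j=(x_0,\dots,x_r)$, let $t_l$ be the length up to $x_l$. Define $\gamma_j:[0,1/\eta]\to X$ to be $x_l$ on $[t_l,t_{l+1})$ and $x_r$ on $[L_j,1/\eta]$. Then $d(\gamma_j(t),\gamma_j(t'))\le|t-t'|+1/j$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a $1$-Lipschitz curve $\gamma$, with $L_j\to L$. Moreover $\gamma(0)\in E$ and $\gamma(L)\in F$. For each $m$,
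\[
\int_{\gamma|_{[0,L]}}G_m\,ds\le\int_0^LG_m(\gamma(t))\,dt\le\liminf_j\int_0^{L_j}G_j(\gamma_j(t))\,dt\le b,
\]
because the last integral is the cost of $P_j$. Letting $m\to\infty$ contradicts the admissibility of $g\le G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Once $u_1,\dots,u_{i-1}$ are chosen, set
\[
\mu_i:=\rho\,\Big(\prod_{l<i}\lip u_l\Big)\Big(\prod_{l>i}g_l\Big)\,\cH^N .
\]
The functions $\lip u_l$ are bounded, so $\mu_i$ is finite and $g_i\in L^1(\mu_i)$. Lemma \ref{lem:approx} gives $u_i$ with $\int\lip u_i\,d\mu_i\le\int g_i\,d\mu_i+\epsilon/k$. For $i<k$ the left side equals $\int g_{i+1}\,d\mu_{i+1}$, so the $k$ inequalities combine to give the result.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $M_q(\Sigma)<\infty$. Take admissible functions $\rho\in L^q$ and $g_i\in L^{p_i}$. Since $\cH^N(X)<\infty$, H\"older's inequality shows that Theorem \ref{thm:approx} applies. Let $u$ be the resulting map. For $y\in(0,1)^k$, the sets $\partial\{u_i<y_i\}$ are separators, and their intersection lies in $u^{-1}(y)$. For a.e.\ $y$ it has finite $\cH^{N-k}$-measure, and then $\int_{u^{-1}(y)}\rho\,d\cH^{N-k}\ge1$. Lemma \ref{lem:eilenberg} gives
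\[
c_{N,k}\le\int\rho\prod_ig_i\,d\cH^N+\epsilon\le\|\rho\|_q\prod_i\|g_i\|_{p_i}+\epsilon .
\]
Let $\epsilon\to0$ and take infima. Sharpness was shown in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Fix a finite $0<\kappa\le\kappa(Q)$ and admissible functions $g_i\in L^{p_i}$. Theorem \ref{thm:approx} with $\rho=1$ gives a face-preserving map $u:Q\to[0,1]^n$. Its degree is $1$, so every regular $y\in(0,1)^n$ has a preimage in $Q_*$. By Lemma \ref{lem:degree},
\begin{equation}\label{eq:cube}
\kappa\le\int\prod_i\lip u_i\,d\cH^n\le\prod_i\|g_i\|_{p_i}+\epsilon .
\end{equation}
Let $\epsilon\to0$, take infima, and let $\kappa$ tend to $\kappa(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Assume $\Pi=\kappa(Q)=:\kappa$, and take $Q_*$ from Lemma \ref{lem:degree}. Set
\[
a_i:=1/M_n(\Gamma_i),\qquad R:=\prod_i[0,a_i],\qquad\lambda:=\kappa\,dy|_R .
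\]
The assumption says that $\lambda$ is a probability measure. Constants $C$ depend only on $Q$, and we pass to subsequences without relabeling. Fix a dense sequence $(x_l)$ in $Q$ and put $\phi_l=d(\cdot,x_l)$. The map $(\phi_l)_l$ embeds $Q$ as a compact subset of $\R^\N$.

\medskip
\noindent\textbf{Claim 1:} {\it There are face-preserving Lipschitz maps $u^j:Q\to R$ and a Borel function $g:Q\to[0,\infty)$ with $\|g\|_n=1$, such that $g^j:=\max_i\lip u^j_i$ satisfies $\sum_j\|g^j-g\|_n<\infty$.}

\smallskip
Apply Lemma \ref{lem:approx} with $p=n$ and multiply by $a_i$. This gives face-preserving maps $u^j$ with $\limsup_j\|\lip u^j_i\|_n\le1$. The functions $a_i^{-1}\lip u^j_i$ are admissible for $\Gamma_i$, and so are their averages. Hence $\|\lip u^j_i+\lip u^{j'}_i\|_n\ge2$ for all $j,j'$. By uniform convexity, $\lip u^j_i$ converges in $L^n$ to a function $g_i$ of norm $1$. The first inequality in \eqref{eq:cube}, rescaled, gives in the limit
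\[
1=\kappa|R|\le\int\prod_ig_i\,d\cH^n\le\frac1n\sum_i\int g_i^n\,d\cH^n=1 .
\]
Equality in the arithmetic--geometric mean inequality forces $g_1=\dots=g_n=:g$ a.e. A subsequence now satisfies the claim.

\medskip
Put $\nu=g^n\cH^n$ and $\nu^j=(g^j)^n\cH^n$. With $\|\cdot\|$ denoting total variation, $\sum_j\|\nu^j-\nu\|<\infty$. Every regular value $y\in R^\circ$ of $u^j$ has a preimage in $Q_*$. Let $Y_j$ be the set of those with exactly one such preimage, and call it $h^j(y)$. Extend $h^j$ to $R$ by a constant. This map is Lebesgue measurable, since $\{y\in Y_j:h^j(y)\in A\}=Y_j\cap u^j(A\cap Q_*)$. For $y\in Y_j$ the fiber lies in $Q^\circ$, and
\begin{equation}\label{eq:index}
u^j\text{ has local degree }1\text{ at }h^j(y),\text{ and }0\text{ at the other points of the fiber.}
\end{equation}
Lemma \ref{lem:degree}(ii) gives $\lambda(R\setminus Y_j)\le\nu^j(Q)-1$. So almost every $y$ lies in $Y_j$ for all large $j$. The same lemma gives $\mu^j:=h^j_\#(\lambda|_{Y_j})\le\nu^j$. Both total masses tend to $1$, and therefore
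\begin{equation}\label{eq:tv}
\|\mu^j-\nu\|\to0 .
\end{equation}

\medskip
\noindent\textbf{Claim 2:} {\it A subsequence of $h^j$ converges a.e.\ to a Borel map $h$ with $h_\#\lambda=\nu$. The function $\omega:=1/(g\circ h)$, extended by $0$ outside $R$, is in $L^n$, and $h$ satisfies the hypothesis of Lemma \ref{lem:sobolev} with $C\omega$. For a.e.\ $y\in R$,}
\begin{equation}\label{eq:trace}
d(h(y),E_i)\le C\int_{-a_i}^0\omega(y+te_i)\,dt,\qquad d(h(y),F_i)\le C\int_0^{a_i}\omega(y+te_i)\,dt .
\end{equation}

We first show that
\begin{equation}\label{eq:segment}
d(h^j(y),h^j(y'))\le\cH^1\big((u^j)^{-1}[y,y']\big)\qquad\text{for }y,y'\in Y_j .
\end{equation}
Let $Z=(u^j)^{-1}[y,y']\subset Q^\circ$, $x=h^j(y)$ and $0<r<d(x,h^j(y'))$. Put $V=B(x,r)\cap Q^\circ$. If $Z$ had no point at distance $r$ from $x$, it would miss $\partial V$, and $\deg(u^j,V,\cdot)$ would be constant on $[y,y']$. But by \eqref{eq:index} this degree would be $1$ at $y$ and $0$ at $y'$. So the $1$-Lipschitz function $d(x,\cdot)$ takes every such value $r$ on $Z$, which proves \eqref{eq:segment}.

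Now take $y\in Y_j$ and $y'=y-a_ie_i\notin R$. Then $Z$ meets $\partial Q$ only in $E_i$, and the degree at $y'$ is $0$. The same argument, with $r<d(x,E_i)$, gives
\begin{equation}\label{eq:ray}
d(h^j(y),E_i)\le\cH^1\big((u^j)^{-1}[y-a_ie_i,y]\big).
\end{equation}
The symmetric estimate holds for $F_i$.

To integrate these bounds, put $\tau^j=u^j_\#\big((g^j)^{n-1}\cH^n\big)$. Let $I$ be a compact interval and $A$ a Borel set. Suppose that a measurable function $D$ satisfies $0\le D(y)\le\cH^1((u^j)^{-1}(y+Ie_i))$ on $A$. Then
\begin{equation}\label{eq:integrated}
\int_AD(y)\,dy\le C\int_I\tau^j(A+te_i)\,dt .
\end{equation}
Indeed, let a hat denote omission of the $i$-th coordinate, and put $\psi(z)=\int_I\one_A(z-te_i)\,dt$. For a.e.\ $\hat y$, the fiber $(\hat u^j)^{-1}(\hat y)$ has finite $\cH^1$-measure, and Fubini's theorem gives
\[
\int(\one_AD)(y)\,dy_i\le\int_{(\hat u^j)^{-1}(\hat y)}\psi\circ u^j\,d\cH^1 .
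\]
By Lemma \ref{lem:eilenberg} with $k=n-1$, the integral of this over $\hat y$ is at most $C\int\psi\,d\tau^j$. This is \eqref{eq:integrated}.

The masses of $\tau^j$ are bounded, so \eqref{eq:segment} and \eqref{eq:integrated} give, for $t>0$,
\[
\int_{R\cap(R-te_i)}d(h^j(y),h^j(y+te_i))\,dy\le Ct+C\lambda(R\setminus Y_j).
\]
The last term tends to $0$. By the Kolmogorov--Riesz theorem, each sequence $(\phi_l\circ h^j)_j$ is precompact in $L^1(R)$. A diagonal subsequence of $h^j$ thus converges a.e.\ to a Borel map $h$. By \eqref{eq:tv}, $h_\#\lambda=\nu$. In particular, $0<\omega<\infty$ a.e.\ on $R$, and $\int\omega^n\,d\lambda=\cH^n(\{g>0\})<\infty$.

Next,
\begin{equation}\label{eq:push}
\big\|u^j_\#(\psi\,\nu)-(\psi\circ h)\,\lambda\big\|\to0\qquad\text{for every }\psi\in L^1(\nu).
\end{equation}
For continuous $\psi$, this follows from \eqref{eq:tv} and the identity $u^j_\#(\psi\mu^j)=(\psi\circ h^j)\lambda|_{Y_j}$. The general case follows by density, as both measures in \eqref{eq:push} have norm at most $\|\psi\|_{L^1(\nu)}$. Taking $\psi=1/g$ gives $\|\tau^j-\omega\lambda\|\to0$.

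We may therefore pass to the limit in \eqref{eq:integrated} for every $A$. From \eqref{eq:ray} we get \eqref{eq:trace}. From \eqref{eq:segment} we get, for each $t>0$,
\[
d(h(y),h(y+te_i))\le C\int_0^t\omega(y+t'e_i)\,dt'\qquad\text{for a.e.\ }y\in R\cap(R-te_i).
\]
So if $\phi$ is $1$-Lipschitz, the difference quotients of $\phi\circ h$ are dominated by functions that converge to $C\omega$ in $L^n$. This proves the claim.

\medskip
\noindent\textbf{Claim 3:} {\it Along a subsequence, $u^j\circ h\to\id$ a.e., and $\sup_j|D(u^j\circ h)|\in L^n(R)$. For a.e.\ $y$, the seminorm $\sigma_y:=\md h_y/\omega(y)$ satisfies}
\begin{equation}\label{eq:norm}
\|\cdot\|_\infty\le\sigma_y\le C\|\cdot\|_\infty,\qquad J(\sigma_y)=\kappa .
\end{equation}

Lemma \ref{lem:sobolev}(i) gives the upper bound for $\sigma_y$, and also
\begin{equation}\label{eq:chain}
\|D(u^j\circ h)(y)\xi\|_\infty\le\theta^j(y)\,\sigma_y(\xi),\qquad\theta^j:=(g^j/g)\circ h .
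\end{equation}
Since $h_\#\lambda=g^n\cH^n$, we have $\|\theta^j-1\|_{L^n(\lambda)}\le\|g^j-g\|_n$. These numbers are summable, so $\sup_j\theta^j\in L^n$. By Rellich's theorem, a subsequence of $u^j\circ h$ converges a.e. Equivalently, $u^j$ converges $\nu$-a.e.\ to a Borel map $u:Q\to R$. For continuous $\chi$ on $R$ and $\psi$ on $Q$, \eqref{eq:push} yields
\[
\int(\chi\circ u)\,\psi\,d\nu=\int\chi\,(\psi\circ h)\,d\lambda .
\]
Thus $(u,\id)_\#\nu=(\id,h)_\#\lambda$ on $R\times Q$. The first measure is concentrated on $\{(y,x):y=u(x)\}$, so $u(h(y))=y$ a.e.

Consequently $D(u^j\circ h)$ converges weakly in $L^n$ to the identity matrix. Integrating \eqref{eq:chain} over arbitrary Borel sets, for rational $\xi$, we obtain $\|\cdot\|_\infty\le\sigma_y$ a.e. In particular, Lemma \ref{lem:sobolev}(ii) covers almost all of $R$. Let $A$ be a Borel subset of one of its compact sets, with $u\circ h=\id$ on $A$. Then $h^{-1}(h(A))\setminus A$ is null, and \eqref{eq:area} gives
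\[
\kappa|A|=\nu(h(A))=\int_A(g\circ h)^nJ(\md h_y)\,dy=\int_AJ(\sigma_y)\,dy .
\]
This proves \eqref{eq:norm}.

\medskip
\noindent\textbf{Claim 4:} {\it The map $h$ has a continuous face-preserving representative.}

\smallskip
A \emph{slice} is a set $P=\{y\in R:y_i=t\}$ with $0<t<a_i$. Slices have dimension $n-1$, so Morrey's inequality applies to $W^{1,n}(P)$. Approximate each $\phi_l\circ h$ in $W^{1,n}$, with summable errors, by functions smooth on $R$. By Fubini's theorem and Morrey's inequality, the approximations converge uniformly on almost every slice. The limits define a Borel representative of $h$ that is continuous on almost every slice. For this representative, almost every slice $P$ is \emph{good}, in the following sense.
\begin{enumerate}
\item[(G1)] $h|_P$ is continuous, and $(\diam h(P'))^n\le Cr\int_{P'}\omega^n\,d\cH^{n-1}$ for every $(n-1)$-dimensional coordinate box $P'\subset P$ with side lengths in $[r,2r]$.
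\item[(G2)] $u^j\circ h\to\id$ uniformly on $P$.
\item[(G3)] $h|_P$ is face-preserving.
\end{enumerate}
Here (G1) is Morrey's inequality for the functions $\phi_l\circ h$. For (G2), Claim 3 shows that on almost every slice the continuous maps $u^j\circ h$ are uniformly H\"older and converge a.e. For (G3), apply \eqref{eq:trace} along almost every coordinate line in $P$ and use continuity.

For $z\in R$ and $0<r<\frac12\min_ia_i$, put
\[
B=\{y\in R:\|y-z\|_\infty\le r\},\qquad S=\{y\in R:\|y-z\|_\infty=r\}.
\]
Call $r$ \emph{good} if each of the numbers $z_i\pm r$ either lies outside $[0,a_i]$ or defines a good slice. Almost every $r$ is good. Then $S$ is a connected union of at most $2n$ boxes as in (G1), so
\[
(\diam h(S))^n\le Cr\int_S\omega^n\,d\cH^{n-1}.
\]
Since $\omega\in L^n$ and $\int_0dr/r=\infty$, there are good radii for which $\diam h(S)$ is arbitrarily small. This is the classical estimate of oscillation on spheres, as in \cite{Ge}. It remains to control $h$ inside $B$.

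Call $y\in R^\circ$ \emph{generic} if $y\in Y_j$ for all large $j$ and $h^j(y)\to h(y)$. Almost every point is generic. Let $r$ be good, and let $H:B\to Q$ be any continuous face-preserving map with $H=h$ on $S$. We assert that for each generic $y\notin S$,
\begin{equation}\label{eq:deg}
\deg(H,B^\circ,h^j(y))=\one_B(y)\qquad\text{for all large }j .
\end{equation}
Indeed, $\partial B=S\cup(B\cap\partial R)$. Consider the linear homotopy from $u^j\circ H$ to the identity. It keeps $B\cap\partial R$ in $\partial R$, and by (G2) it keeps $S$ away from $y$ for large $j$. So $\deg(u^j\circ H,B^\circ,y)=\one_B(y)$. By the product formula, this degree is the sum over $x\in(u^j)^{-1}(y)$ of $\deg(H,B^\circ,x)$ times the local degree of $u^j$ at $x$. Now \eqref{eq:index} gives \eqref{eq:deg}.

Let $\Delta\subset Q=[0,1]^n$ be the smallest product of closed intervals that contains $h(S)$. We can choose $H$ with values in $\Delta$. To do so, prescribe the coordinate $H_i$ to be $h_i$ on $S$, $0$ on $B\cap\{y_i=0\}$, and $1$ on $B\cap\{y_i=a_i\}$. These values are consistent by (G3). They lie in $h_i(S)$, because every face of $R$ that meets $B$ also meets $S$. Tietze's theorem then provides the extension.

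For this $H$ and generic $y\in B^\circ$, identity \eqref{eq:deg} gives $h^j(y)\in H(B)\subset\Delta$ for large $j$. Hence $h(y)\in\Delta$. By compactness of $Q$, the diameter of $\Delta$ tends to $0$ with that of $h(S)$. So every $z\in R$ has neighborhoods on which the essential oscillation of $h$ is arbitrarily small, and $h$ has a continuous representative. This representative agrees with the previous one on almost every slice; we use it from now on, and stop calling the other slices good. It is face-preserving by (G3) and continuity.

\medskip
\noindent\textbf{Claim 5:} {\it The map $h$ is a homeomorphism.}

\smallskip
It has degree $1$, so it is onto. If a point $y\in h^{-1}(x)$ lies on a good slice, then $y=\lim_ju^j(x)$ by (G2). So each fiber of $h$ has at most one point in the union of the good slices.

Suppose that $h(z)=h(z')=x$ with $z\ne z'$. The sets $S$ centered at $z$ are disjoint for different radii. Hence there is a good radius $r<\|z-z'\|_\infty$ with $x\notin h(S)$. Choose an open neighborhood $V$ of $x$ that misses $h(S)$ and for which $V\cap Q^\circ$ is connected. Since $h(\partial B)\subset h(S)\cup\partial Q$, the function $\deg(h,B^\circ,\cdot)$ is constant on $V\cap Q^\circ$. Choose generic points $y\in B^\circ$ near $z$ and $y'\notin B$ near $z'$, with $h(y),h(y')\in V$. For large $j$, both $h^j(y)$ and $h^j(y')$ lie in $V\cap Q^\circ$. By \eqref{eq:deg} with $H=h$, the degrees at these points are $1$ and $0$. This contradiction proves the claim.

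\medskip
Choose a Borel version of $\sigma_y$ that satisfies \eqref{eq:norm} everywhere. Let $\Mod^\sigma$ be the $n$-modulus on $R$ defined by the measure $\lambda$ and the length element $ds_\sigma=\sigma_{\gamma(t)}(\gamma'(t))\,dt$. It does not depend on the version chosen, and it is comparable to the Euclidean $n$-modulus.

\medskip
\noindent\textbf{Claim 6:} {\it $\Mod_nh(\Gamma)=\Mod^\sigma\Gamma$ for every curve family $\Gamma$ in $R$.}

\smallskip
By Lemma \ref{lem:sobolev}(iii), there is a family $\Gamma_0$ of modulus zero with the following property. For $\gamma\notin\Gamma_0$, both $\gamma$ and $h\circ\gamma$ are rectifiable, $g\circ h>0$ a.e.\ along $\gamma$, and
\[
\int_{h\circ\gamma}\rho\,ds=\int_\gamma(\rho\circ h)\,\omega\,ds_\sigma\qquad\text{for all Borel }\rho\ge0 .
\]
Write $f=h^{-1}$. If $\rho$ is admissible for $h(\Gamma)$, then $(\rho\circ h)\omega$ is $\sigma$-admissible for $\Gamma\setminus\Gamma_0$. If $\rho'$ is $\sigma$-admissible for $\Gamma$, then $(\rho'\circ f)g$ is admissible for $h(\Gamma\setminus\Gamma_0)$. Since $h_\#\lambda=\nu$,
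\begin{equation}\label{eq:energy}
\int(\rho\circ h)^n\omega^n\,d\lambda\le\int\rho^n\,d\cH^n,\qquad\int(\rho'\circ f)^ng^n\,d\cH^n=\int(\rho')^n\,d\lambda .
\end{equation}
So it suffices to prove that $\Mod_nh(\Gamma_0)=0$.

By Fuglede's lemma, $\int_\beta|g^j-g|\,ds\to0$ for $\Mod_n$-a.e.\ rectifiable curve $\beta$ in $Q$. Fix such a curve, and let $x,x'$ be points on it for which $f(x)$ and $f(x')$ lie on good slices. By (G2),
\[
|f_i(x)-f_i(x')|=\lim_j|u^j_i(x)-u^j_i(x')|\le\lim_j\int_\beta g^j\,ds=\int_\beta g\,ds .
\]
The values of $f_i$ on $\beta$ form an interval, and almost every value defines a good slice. So this interval has length at most $\int_\beta g\,ds$. The same applies to all subcurves of $\beta$. Hence $f\circ\beta$ is rectifiable, and $\int_{f\circ\beta}\rho'\,ds_\sigma\le C\int_\beta(\rho'\circ f)g\,ds$ for every Borel $\rho'\ge0$. Together with \eqref{eq:energy}, this gives $\Mod_nh(\Gamma_0)\le C\Mod^\sigma\Gamma_0=0$.

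\medskip
\noindent\textbf{Conclusion:} By Claims 4, 5 and 6, $h$ is a face-preserving quasiconformal homeomorphism. By \eqref{eq:norm}, the unit ball of $\sigma_y$ lies in $[-1,1]^n$ and has volume $v_n/\kappa$.

Suppose that $\Pi=v_n/2^n$. The argument above used only Lemma \ref{lem:degree} and the identity $\Pi=\kappa$, so it applies with $\kappa=v_n/2^n$ and $Q_*=Q$. The unit ball of $\sigma_y$ then has volume $2^n$, which forces $\sigma_y=\|\cdot\|_\infty$. Also, $\lambda$ is the Hausdorff measure of this norm. So Claim 6 says that $h$ is conformal.

Suppose instead that $Q$ has Euclidean tangent norms and $\Pi=1$. Then $\kappa=1$, and by Lemma \ref{lem:sobolev}(ii) the unit ball of $\sigma_y$ is a.e.\ the image of the Euclidean unit ball under a matrix $T$. The rows of $T$ have length at most $1$, and $|\det T|=1$. By the equality case of Hadamard's inequality, $T$ is orthogonal. So $\sigma_y$ is the Euclidean norm, and $h$ is again conformal.

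For the converse statements, note that in a box the constants $1/a_i$ are admissible for the families $\Gamma_i$. If $Q$ is conformally equivalent to a normed box $R$ by a face-preserving map, then $\Pi\le\cH^n(R)/|R|$. This ratio is $v_n/2^n$ in (a) and $1$ in (b). Theorem \ref{thm:cube} gives the opposite inequalities.
\end{proof}

\noindent\textbf{Questions:} Two problems remain. The first is to describe equality in Theorem \ref{thm:cube} for unequal exponents. There are more extremal cubes in that case. For any positive continuous $w$, the length element $\max_iw^{1/p_i}|dy_i|$ gives one, as the admissible functions $w^{-1/p_i}$ show. The second is whether, on a cube, the product of the $k$ curve moduli in \eqref{eq:main} can be replaced by the modulus of a single family of $k$-dimensional surfaces. A lower bound of that kind is listed as open in \cite{Rsurvey} even for Euclidean cubes, and our results do not decide it.

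\end{document}
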